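# Integral lattices have no more short vectors than ℤⁿ, up to a constant factor per unit of norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regev and Stephens-Davidowitz bounded the number of vectors of squared length at most $k$ in an integral lattice of rank $n$ by roughly $(n/k)^{2k}$. They asked whether the factor of two in the exponent can be saved for all $k$. We show that it can: for $k\le n$ the number is at most $(Cn/k)^k$, which is optimal up to the absolute constant $C$. For fixed $k$ and large $n$ we determine the exact maximum and all extremal lattices. Their Gaussian mass conjecture then follows at every scale with $\mathbb Z^{Cn}$ in place of $\mathbb Z^n$. For large $n$ it follows exactly in the range where the Gaussian mass of $\mathbb Z^n$ stays bounded.

## 1. Introduction

A lattice $L\subset\mathbb R^n$ is *integral* if $x\cdot y\in\mathbb Z$ for all $x,y\in L$. Lattices have full rank unless stated otherwise. The *norm* of $y$ is $|y|^2$. Let $N_k(L)$ and $N_{\le k}(L)$ count the vectors of norm $k$ and of norm at most $k$. For $0<q<1$ put
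$$\Theta_L(q)=\sum_{y\in L}q^{|y|^2},\qquad \theta(q)=\Theta_{\mathbb Z}(q).$$
We write $D_n$ for the lattice of vectors in $\mathbb Z^n$ with even coordinate sum.

### Previous results

Using the absolute bound of Delsarte, Goethals and Seidel [DGS], Regev and Stephens-Davidowitz [RS1] proved that every integral lattice satisfies
$$N_k(L)\le 2\binom{n+2k-2}{2k-1}.\tag{1}$$
For fixed $k$ they deduced from a theorem of Balla, Dräxler, Keevash and Sudakov [BDKS] that
$$N_{\le k}(L)\le \big(2^k(k-1)!+o(1)\big)n^k.\tag{2}$$
By comparison, $N_k(\mathbb Z^n)\sim 2^kn^k/k!$. They posed two problems [RS1, §5].

* **The factor of two.** Can the factor of two in (1) be saved for all $k$, as (2) does for constant $k$?
* **Gaussian mass.** Is $\Theta_L(q)\le\theta(q)^n$ for every integral $L$ and every $q$?

The exact maximum of $N_k$ is classical for $k\le2$. Kominers [K1] classified equality in (1) and asked for the true maximum for fixed $k\ge3$.

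The Gaussian mass inequality is known in the following cases:

* for $q$ exponentially small in $n$, or very close to $1$ [RS2];
* for unimodular lattices of rank at most 32 [K2];
* for Construction A lattices of binary self-dual codes [K3];
* for extremal unimodular lattices [SDS].

For general integral lattices, (1) shows that $\Theta_L(e^{-\tau})$ is bounded once $\tau\ge2\log(2n)$. Letwin, Reis and Rothvoss [LRR] obtain the threshold $(2\pi e+o(1))\log n$ for the larger class of lattices with no sublattice of determinant below 1. The threshold for $\mathbb Z^n$ is $\log n$.

### New results

Our first theorem settles the factor-of-two problem.

**Theorem A.** *There is an absolute constant $C$ such that every integral lattice $L$ of rank $n$ satisfies*

1. *$N_{\le k}(L)\le (Cn/k)^k$ for $1\le k\le n$;*
2. *$N_{\le k}(L)\le C^{\min(k,n)}N_{\le k}(\mathbb Z^n)$ for all $k\geq 1$;*
3. *$\Theta_L(q)\le\theta(q)^{Cn}$ for all $0<q<1$.*

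The second answers Kominers's question for large $n$. It improves the leading constant in (2) by the factor $k!\,(k-1)!$.

**Theorem B.** *For each $k\ge1$ there is $n_0(k)$ such that every integral lattice of rank $n\ge n_0(k)$ satisfies*
$$N_k(L)\le N_k(\mathbb Z^n).$$
*Equality holds if and only if $L\cong\mathbb Z^n$, or $k$ is even and $L$ contains a copy of $D_n$. In both cases the vectors of norm $k$ form a copy of the corresponding shell of $\mathbb Z^n$.*

Summing over shells shows that $\mathbb Z^n$ is the unique maximizer of $N_{\le k}$ for large $n$. The lattice $E_8$ shows that some lower bound on $n$ is necessary.

**Theorem C.** *Let $L\not\cong\mathbb Z^n$ be integral of rank $n$. Then $\Theta_L(q)<\theta(q)^n$ in each of the following cases:*

1. *$q\le c/n$, where $c>0$ is an absolute constant;*
2. *$q\le A/n$, where $A>0$ is arbitrary and $n\ge n_1(A)$.*

We do not prove the Gaussian mass conjecture in full, which is the case $C=1$ of Theorem A(3). Our constant $C$ is effective but very large, and we give no estimate for $n_0(k)$.

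### Method

Our problem can be stated in the language of Boyvalenkov, Cherkashin and Dragnev [BCD]. They study spherical codes whose inner products avoid a set $T$. Their bounds combine positive definiteness with interpolation at permitted inner products, and require nothing of the auxiliary function on $T$.

A normalized shell of an integral lattice avoids $T_k=[-1,1)\setminus\frac1k\mathbb Z$. Conversely, a $T_k$-avoiding code scaled by $\sqrt k$ generates an integral lattice, which can be completed to rank $n$ by adding orthonormal vectors. So Theorem B also says that, for large $n$, the shell of $\mathbb Z^n$ is the unique largest $T_k$-avoiding code.

Interpolating directly needs a node at every permitted value, negative as well as positive. This causes the factor of two in (1). We instead consider the inner product of a lattice vector with a random point of the Voronoi cell of the dual lattice. Integrality forbids all values outside $[-k/2,k/2]$, an interval of half the usual length. Positive definiteness makes the characteristic function of this inner product very small near the nonzero integers. Interpolation at those nodes limits how small it can be, and this gives Theorem A.

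For Theorem B we use the forbidden gaps directly, to round approximate inner products to integers.

## 2. Two preliminary estimates

We first recall (1), with the short proof of Koornwinder [Ko].

**Lemma 1.** *Every integral lattice satisfies (1), and $\Theta_L(q)\le(1-\sqrt q)^{-n}$.*

*Proof.* For $y\in L$ of norm $k$, consider the form
$$p_y(x)=(x\cdot y)\prod_{i=1}^{k-1}\big((x\cdot y)^2-i^2|x|^2/k\big).$$
It is nonzero at $\pm y$ and vanishes at every other lattice vector of norm $k$. Taking one $y$ from each antipodal pair gives linearly independent forms of degree $2k-1$. Hence $N_k\le2h_{2k-1}$, where $h_d=\binom{n+d-1}{d}$.

Since $h_d$ is nondecreasing, $N_kq^k\le h_{2k-1}q^{k-1/2}+h_{2k}q^k$. Now sum over $k$. ∎

Until the end of Section 3, $L$ is integral, $\Lambda=L^*\supseteq L$ is its dual, and $F(x)=\operatorname{dist}(x,\Lambda)$. Let $U$ be uniform on $\mathbb R^n/\Lambda$ and put $\mu=\mathbb EF(U)$.

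**Lemma 2.** *We have $F\le3\sqrt n$ everywhere. For $0<\delta\le1$,*
$$\mathbb P\big(|F(U)-\mu|>\delta\sqrt n\big)\le2e^{-\delta^3n/8}.$$

Stronger concentration follows from [LRR]. We give a direct heat-flow proof in the style of Otto and Villani [OV].

*Proof.* Let $g$ be a standard Gaussian vector. With respect to Haar probability measure, $\sqrt t\,g \bmod\Lambda$ has density
$$p_t(x)=\sum_{y\in L}e^{-2\pi^2t|y|^2}e^{2\pi i x\cdot y}.$$
Put $H(t)=\int p_t\log p_t$ and $I(t)=\int|\nabla p_t|^2/p_t$. The heat equation $\partial_tp_t=\frac12\Delta p_t$ gives $H'=-I/2$. By Lemma 1, for $t\ge1$,
$$0\le H(t)\le\log p_t(0)\le-n\log(1-e^{-\pi^2t})\le2ne^{-8t}.$$

Let $u_t(x)=\mathbb EF(x+\sqrt t\,g)$. Since $F$ is 1-Lipschitz, integration by parts and Cauchy–Schwarz give
$$|\partial_tu_t|\le\tfrac12\int|\nabla p_t|\le\tfrac12\sqrt{I(t)}.$$
A second application of Cauchy–Schwarz gives $|u_{t+1}-u_t|\le\frac12\sqrt{2H(t)}\le\sqrt n\,e^{-4t}$. As $u_t\to\mu$, we obtain
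$$|u_t(x)-\mu|\le2\sqrt n\,e^{-4t}\qquad(t\ge1).\tag{3}$$
Also $|u_1-F|\le\mathbb E|g|\le\sqrt n$, so $|F-\mu|\le\frac32\sqrt n$ everywhere. Since $F(0)=0$, the first claim follows.

Now take $t=1/\delta$. The right side of (3) is then at most $\delta\sqrt n/2$. Gaussian concentration for Lipschitz functions gives, for every $x$,
$$\mathbb P\big(|F(x+\sqrt t\,g)-u_t(x)|>\delta\sqrt n/2\big)\le2e^{-\delta^2n/(8t)}.$$
Averaging over uniform $x$ proves the second claim. ∎

## 3. Proof of Theorem A

Let $V$ be the Voronoi cell of $\Lambda$, with ties broken so that it contains exactly one shortest representative of each class modulo $\Lambda$. Let $z$ be uniform in $V$. Then $|z|=F(z)$. Because $L\subseteq\Lambda$, we have $|z|\le|z\pm y|$ for $y\in L$. That is,
$$|y\cdot z|\le|y|^2/2\qquad(y\in L).\tag{4}$$

### 3.1. Two Voronoi points congruent modulo $\Lambda/j$

Fix an integer $j\ge1$, and let $\zeta$ be the class of $z$ modulo the finer lattice $\Lambda/j$. Given $\zeta$, the point $z$ is uniform among the $j^n$ points of $V$ in that class. Let $z'$ be a conditionally independent copy of $z$ given $\zeta$.

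**Lemma 3.** *If $0<\varepsilon\le1/(576j^{10})$, then $\mathbb E\exp(\varepsilon j^2\,z\cdot z')\le7e^{378\varepsilon n}$.*

*Proof.* Put $R=3\sqrt n$, $\rho=R/j$ and $p=e^{-n/(64j^6)}$. By Lemma 2, $|z|\le R$, and every point of $\mathbb R^n$ is within distance $\rho$ of $\Lambda/j$. Call a random vector *admissible* if it is conditionally independent of $z$ given $\zeta$.

*Step 1. If $u$ is admissible and takes values in $\Lambda/j$, then*
$$\mathbb P\big(2|z\cdot u|>|u|^2+\rho^2\big)\le6p.\tag{5}$$

Given $\zeta$ and $u$, translation by $\pm u$ permutes the $j^n$ equally likely values of $z\bmod\Lambda$. So each of $z$, $z+u$, $z-u$ is uniform modulo $\Lambda$.

Apply Lemma 2 to these three points with $\delta=1/(2j^2)$. Outside an event of probability at most $6p$, for both signs,
$$F(z)^2-F(z\pm u)^2\le2\delta\sqrt n\cdot2R\le\rho^2.$$
Since $F(z\pm u)^2\le|z\pm u|^2=F(z)^2\pm2z\cdot u+|u|^2$, this proves (5).

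*Step 2. For every admissible $v$,*
$$\mathbb P\big(|z\cdot v|>6\rho|v|\big)\le6jp.\tag{6}$$

By homogeneity we may assume $|v|=2\rho$. Set $v_0=v$. Let $u_i$ be a nearest point of $\Lambda/j$ to $v_i$, chosen by a fixed rule, and set $v_{i+1}=2(v_i-u_i)$. Then $|v_i|\le2\rho$, $|u_i|\le3\rho$, and
$$v=\sum_{i=0}^{j-1}2^{-i}u_i+2^{-j}v_j.$$
Each $u_i$ is a function of $v$ and hence admissible. By (5), outside an event of probability at most $6jp$, we have $|z\cdot u_i|\le5\rho^2$ for all $i<j$. In that case
$$|z\cdot v|\le10\rho^2+j2^{1-j}\rho^2\le11\rho^2\le6\rho|v|.$$

*Step 3. Averaging several copies.* Let $r=j^2$, and let $z_1,\dots,z_{r+1}$ be conditionally independent copies of $z$ given $\zeta$. Put $Z_a=z_1+\dots+z_a$. By (6), outside an event of probability at most $6j^3p$,
$$|z_{a+1}\cdot Z_a|\le6\rho|Z_a|\qquad(1\le a\le r).$$
When these inequalities hold, $|Z_{a+1}|^2\le(|Z_a|+6\rho)^2+R^2$. Induction gives $|Z_a|\le6\rho a+R\sqrt a$. Hence $|Z_r|\le7\rho r$ and $z_{r+1}\cdot Z_r\le42\rho^2r$. On the exceptional event we still have $z_{r+1}\cdot Z_r\le rR^2$.

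Put $\lambda=\varepsilon j^2$. Given $(\zeta,z_{r+1})$, the vectors $z_1,\dots,z_r$ are independent and identically distributed. Jensen's inequality therefore gives
$$\big(\mathbb Ee^{\lambda z\cdot z'}\big)^r\le\mathbb Ee^{\lambda z_{r+1}\cdot Z_r}\le e^{42\lambda\rho^2r}+6j^3p\,e^{\lambda rR^2}.$$
Here $42\lambda\rho^2=378\varepsilon n$, and $\lambda rR^2=9\varepsilon j^4n\le n/(64j^6)$. So the right side is at most $7j^3e^{378\varepsilon nr}$. Since $7j^3\le7^r$, the lemma follows. ∎

### 3.2. Positive definiteness

Fix $k\ge1$. Let $S=\{y\in L:|y|^2\le k\}$, $N=|S|$ and $\eta=\sqrt{k/n}$. Define the entire function
$$f(s)=\frac1N\sum_{y\in S}\mathbb E\,e^{2\pi i s\,y\cdot z}.$$
By (4),
$$f(0)=1,\qquad|f(s)|\le e^{\pi k|\operatorname{Im}s|}.\tag{7}$$

**Lemma 4.** *Let $j$ be a nonzero integer with $24|j|^5\eta\le1$. If $|s-j|\le|j|\eta$, then $|f(s)|^2\le e^{420k}/N$.*

*Proof.* Since $f(-\bar s)=\overline{f(s)}$, we may assume $j>0$. Let $\zeta$ and $z'$ be as in §3.1. For $d\ge0$ put
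$$a_d(y)=\big\|\mathbb E\big[z^{\otimes d}e^{2\pi ij\,y\cdot z}\big]\big\|,$$
using the Euclidean norm on tensors. The functions $e^{2\pi ij\,y\cdot z}$, for $y\in L$, are orthonormal and depend only on $\zeta$. Bessel's inequality, applied to the coordinates of $\mathbb E[z^{\otimes d}\mid\zeta]$, gives
$$\sum_{y\in S}a_d(y)^2\le\mathbb E\big\|\mathbb E[z^{\otimes d}\mid\zeta]\big\|^2=\mathbb E(z\cdot z')^d.\tag{8}$$

Put $\lambda=j^2\eta^2$, so that $|s-j|\,|y|\le\sqrt{\lambda k}$ for $y\in S$. Expand $e^{2\pi i(s-j)y\cdot z}$ in a power series and use $(y\cdot z)^d=y^{\otimes d}\cdot z^{\otimes d}$. Cauchy–Schwarz gives
$$\big|\mathbb Ee^{2\pi is\,y\cdot z}\big|^2\le\Big(\sum_{d\ge0}\frac{(2\pi\sqrt{\lambda k})^d}{d!}a_d(y)\Big)^2\le e^{4\pi^2k}\sum_{d\ge0}\frac{\lambda^d}{d!}a_d(y)^2.$$
Now sum over $y$, and use (8) and Lemma 3 with $\varepsilon=\eta^2=k/n$:
$$N|f(s)|^2\le\sum_{y\in S}\big|\mathbb Ee^{2\pi is\,y\cdot z}\big|^2\le e^{4\pi^2k}\,\mathbb Ee^{\lambda z\cdot z'}\le7e^{(4\pi^2+378)k}\le e^{420k}.\qquad∎$$

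### 3.3. Interpolation at the integers

The node function for the nonzero integers is $\sigma(s)=\sin(\pi s)/(\pi s)$. The next lemma says that a function satisfying (7) cannot be much smaller than $\sigma^k$ near all of these nodes.

**Lemma 5.** *There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $0<\eta\le\eta_0$, and let $f$ be any entire function satisfying (7). Then there are a nonzero integer $j$ with $24|j|^5\eta\le1$ and a point $s$ with $|s-j|=|j|\eta$ such that*
$$|f(s)|\ge\Big(\frac{\eta}{2e}\Big)^k.$$

*Proof.* Put
$$J=\lfloor(24\eta)^{-1/5}\rfloor,\qquad X=J+\tfrac12,\qquad \alpha=\frac1{\log(2/\eta)}.$$
Choose $\eta_0$ so that, for all $\eta\le\eta_0$,
$$J\ge1,\qquad J\eta\le\tfrac14,\qquad\alpha\le1,\qquad\alpha X>2\log(18X).$$

Let $\Omega$ be the open square $|\operatorname{Re}s|,|\operatorname{Im}s|<X$ with the closed discs $|s-j|\le|j|\eta$, for $1\le|j|\le J$, removed. These discs are disjoint, lie inside the square, and miss $0$. The function $\sigma$ has no zero on $\overline\Omega$. Hence
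$$v(s)=\frac1k\log|f(s)|-(1+\alpha)\log|\sigma(s)|-\frac\alpha X\operatorname{Re}(s^2)$$
is subharmonic in a neighbourhood of $\overline\Omega$, and $v(0)=0$.

Let $s=a+ib$ lie on the boundary of the square. Then either $a$ is half an odd integer or $|b|\ge3/2$. The identity $|\sin\pi s|^2=\sin^2\pi a+\sinh^2\pi b$ gives $|\sin\pi s|\ge e^{\pi|b|}/4$ in both cases. Thus $|\sigma(s)|\ge e^{\pi|b|}/(18X)$. Using (7) and $b^2/X\le|b|$, we obtain
$$v(s)\le2\log(18X)-\alpha\Big((\pi-1)|b|+\frac{a^2}X\Big)\le2\log(18X)-\alpha X<0.$$

By the maximum principle, $v(s)\ge0$ at some point $s$ on one of the circles $|s-j|=|j|\eta$. At this point $|s-j|\le1/4$, so
$$|\sin\pi s|\ge2|s-j|,\qquad |\pi s|\le4|j|,\qquad \operatorname{Re}(s^2)\ge0.$$
Hence $|\sigma(s)|\ge\eta/2$, and
$$\frac1k\log|f(s)|\ge(1+\alpha)\log\frac\eta2=\log\frac\eta2-1.\qquad∎$$

### 3.4. Conclusion of the proof

If $k\le\eta_0^2n$, Lemmas 4 and 5 give
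$$N_{\le k}(L)\le e^{420k}(2e/\eta)^{2k}=(4e^{422}\,n/k)^k.$$
If $k>\eta_0^2n$, Lemma 1 gives
$$N_{\le k}(L)\le4^k\,\Theta_L(1/4)\le4^k2^n\le\big(4\cdot2^{1/\eta_0^2}\big)^k.$$
So there is an absolute constant $C_1\ge1$ such that, for all $n,k\ge1$,
$$N_{\le k}(L)\le C_1^k\max(1,n/k)^k\le C_1^k\binom{n+k-1}k.\tag{9}$$
This proves part 1.

It also proves part 2 for $k\le n$, because $N_k(\mathbb Z^n)\ge\binom nk\ge(n/k)^k$.

For $k>n$, Poisson summation shows that $\tau^{n/2}\Theta_L(e^{-\tau})$ increases with $\tau$. Comparing $\tau=n/k$ with $\tau=1$ and using Lemma 1,
$$N_{\le k}(L)\le e^n\Theta_L(e^{-n/k})\le e^n(k/n)^{n/2}\,\Theta_L(1/e)\le7^n(k/n)^{n/2}.$$
On the other hand, $N_{\le k}(\mathbb Z^n)\ge(2\lfloor\sqrt{k/n}\rfloor+1)^n\ge(k/n)^{n/2}$. This completes part 2.

For part 3, summing (9) gives
$$\Theta_L(q)\le(1-C_1q)^{-n}\le e^{2C_1nq}\qquad\big(q\le1/(2C_1)\big).\tag{10}$$
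Since $\log\theta(q)\ge\log(1+2q)\ge q$, part 3 holds in this range.

On $[1/(2C_1),1)$, the ratio $-\log(1-\sqrt q)/\log\theta(q)$ is continuous. It tends to $2$ as $q\to1$, because $\theta(e^{-\tau})\sim\sqrt{\pi/\tau}$. It is therefore bounded, and Lemma 1 finishes the proof. ∎

## 4. Proof of Theorem B

### 4.1. Clusters

The extremal choice in the next lemma is a geometric version of the passage to a spread subfamily used in [ALWZ].

**Lemma 6.** *For $\rho>0$ and $0<\varepsilon<1$ there is $\kappa=\kappa(\rho,\varepsilon)>0$ with the following property. Let $P$ be a nonempty subset of an integral lattice, contained in a ball of radius $\rho$. Then there is $Q\subseteq P$ with $|Q|\ge\kappa|P|$, contained in a ball with some centre $a$ and radius $r\le\rho$, such that:*

* *(i) at least $9/10$ of the points $y\in Q$ satisfy $|y-a|^2\ge r^2-\varepsilon$;*
* *(ii) for each $u\in\mathbb R^n$, at least $9/10$ of the points $y\in Q$ satisfy $|(y-a)\cdot u|\le\varepsilon|u|$;*
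* *(iii) $r^2$ is within $(3\rho+1)\varepsilon$ of an integer $\ell\ge0$.*

We call $Q$ a *cluster* of *level* $\ell$.

*Proof.* Choose $K$ with $e^{-K\varepsilon^2}=1/20$. For a nonempty set $Q$, let $r(Q)$ be the radius of its smallest enclosing ball. Choose a nonempty $Q\subseteq P$ maximizing $|Q|e^{-Kr(Q)^2}$. Let $a$ and $r$ be the centre and radius of its smallest enclosing ball.

Comparison with $P$ gives $|Q|\ge e^{-K\rho^2}|P|$. By maximality, a ball of squared radius at most $r^2-\varepsilon^2$ contains at most $|Q|/20$ points of $Q$. This gives (i).

If $|u|=1$ and $y\in Q$ satisfies $(y-a)\cdot u>\varepsilon$, then $|y-a-\varepsilon u|^2\le r^2-\varepsilon^2$. Applying this to $u$ and $-u$ gives (ii).

For (iii), use (i) and (ii) to choose $y_0,y_1,y_2\in Q$ successively with
$$|y_0-a|^2\ge r^2-\varepsilon,\quad|(y_1-a)\cdot(y_0-a)|\le\rho\varepsilon,\quad|(y_2-a)\cdot(y_1-y_0)|\le2\rho\varepsilon.$$
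Then the integer
$$(y_1-y_0)\cdot(y_2-y_0)=|y_0-a|^2-(y_1-a)\cdot(y_0-a)+(y_2-a)\cdot(y_1-y_0)$$
is within $(3\rho+1)\varepsilon$ of $r^2$. Take $\ell$ to be an integer nearest to $r^2$. ∎

### 4.2. A recursion for balls with arbitrary centre

Fix integral lattices $L_n\subset\mathbb R^n$, with $n$ running through an infinite set. Let $b_n(t)$ be the largest number of points of $L_n$ in a closed ball of squared radius $t$, with any centre. For integers $k\ge0$ define
$$\beta_k=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\frac{b_n(k+\delta)}{n^k}\in[0,\infty].$$
Distinct lattice points are at distance at least 1, so $\beta_0=1$.

We will use the following consequence of Lemma 6:
$$\text{if }\beta_m<\infty\text{ and }t<m+1\text{ is fixed, then }b_n(t)=O(n^m).\tag{11}$$
To see this, choose $\delta>0$ with $b_n(m+\delta)=O(n^m)$. Apply Lemma 6 with $\rho=\sqrt t$ and $(3\rho+1)\varepsilon<\min(\delta,m+1-t)$. The resulting cluster has level at most $m$, so $\kappa\,b_n(t)\le b_n(m+\delta)$.

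**Proposition 7.** *For every $k\ge1$, $\beta_k\le(2/k)\beta_{k-1}$. If $\beta_1=2$, then along a subsequence $L_n$ contains a copy of $D_p$ with $p=n-o(n)$.*

*Proof.* By induction, $\beta_0,\dots,\beta_{k-1}$ are finite. We may assume $\beta_k>0$.

*Step 1. An integer matrix of low rank.* By a diagonal argument, along a subsequence there are sets $S\subset L_n$ contained in balls of squared radius $k+o(1)$, such that $N=|S|$ satisfies $N/n^k\to\beta_k$. Write $c$ for the centre of the ball and $\bar y=y-c$.

For fixed $t<k$, (11) shows that only $O(n^{k-1})=o(N)$ points have $|\bar y|^2\le t$. Let $t$ tend to $k$ slowly and discard these points. We may then assume $|\bar y|^2=k+o(1)$ uniformly on $S$.

For $x,y\in S$ put
$$G(x,y)=k-\tfrac12|x-y|^2=\bar x\cdot\bar y+o(1).$$
These numbers lie in $\frac12\mathbb Z$. If $G(x,y)\ne0$, then for one choice of sign,
$$\Big|\bar y\pm\frac{\bar x}{2k}\Big|^2\le k-\frac1{4k}+o(1).$$
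By (11), every row of $G$ therefore has $O(n^{k-1})$ nonzero entries.

Fix $x_0\in S$ and discard the $o(N)$ points $y$ with $G(x_0,y)\ne0$. We keep the notation $S$, $N$, $G$ for what remains. Now $|y-x_0|^2=2k$ for all $y\in S$, so
$$G(x,y)=(x-x_0)\cdot(y-x_0)-k.$$
Thus $G$ is a symmetric integer matrix of rank at most $n+1$. Its diagonal entries are $k$, and for large $n$ all its entries lie in $[-k,k]$. Cauchy–Schwarz for the eigenvalues gives
$$\sum_{x,y\in S}G(x,y)^2\ge\frac{k^2N^2}{n+1}.\tag{12}$$

*Step 2. Decomposing a row.* Fix a sufficiently small $\varepsilon>0$, let $n$ be large in terms of $\varepsilon$, and fix $x\in S$. The constants implied by $O(\cdot)$ below do not depend on $\varepsilon$, $n$ or $x$.

For each integer $g$ with $1\le|g|\le k$, consider the set $\{y\in S:G(x,y)=g\}$. Use Lemma 6, with $\rho=\sqrt{k+1}$, to remove clusters from it until at most an $\varepsilon$-fraction remains. The number of clusters is bounded in terms of $k$ and $\varepsilon$. The leftover points contribute $O(\varepsilon n^{k-1})$ to $\sum_yG(x,y)^2$.

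Consider a cluster with centre $a$, level $\ell$ and value $g$. Put $w=a-c$, so that $|w|\le2\rho$. Choose a point $y$ of the cluster that satisfies (i), and satisfies (ii) for both $u=w$ and $u=\bar x$. Since $\bar y=w+(y-a)$, we obtain
$$|w|^2=k-\ell+O(\varepsilon),\qquad\bar x\cdot w=g+O(\varepsilon).\tag{13}$$
As $g\ne0$, the second relation bounds $|w|$ away from zero. Hence $\ell\le k-1$.

Clusters of level at most $k-2$ have $O(n^{k-2})$ points each, by (11). Together they contribute $o(n^{k-1})$. Call the remaining clusters, of level $k-1$, *principal*. They have $|w|^2=1+O(\varepsilon)$.

*Step 3. Counting the principal clusters.* Let $Q,Q'$ be principal, with centres $a=c+w$ and $a'=c+w'$. By (ii), choose $y\in Q$ with $(y-a)\cdot w'=O(\varepsilon)$. Then choose $y'\in Q'$ with $(y'-a')\cdot\bar y=O(\varepsilon)$. This gives $G(y,y')=w\cdot w'+O(\varepsilon)$. So $w\cdot w'$ is within $O(\varepsilon)$ of $-1$, $0$ or $1$.

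Take a maximal family of principal clusters whose vectors $w_1,\dots,w_m$ have pairwise inner products that round to $0$. Let $g_1,\dots,g_m$ be their values. For any set $I$ of at most $k+1$ indices, (13) gives
$$0\le\Big|\bar x-\sum_{i\in I}g_iw_i\Big|^2=k-\sum_{i\in I}g_i^2+O(\varepsilon).$$
The $g_i$ are nonzero integers. It follows that $m\le k$ and $\sum_{i=1}^mg_i^2\le k$.

By maximality, every principal cluster has $|w\mp w_i|=O(\sqrt\varepsilon)$ for some $i$ and some sign. By (13), its value is then $\pm g_i$. The cluster lies in the ball with centre $c\pm w_i$ and squared radius $k-1+O(\sqrt\varepsilon)$. Summing over these $2m$ balls,
$$\sum_{y\in S}G(x,y)^2\le2k\,b_n\big(k-1+O(\sqrt\varepsilon)\big)+O(\varepsilon n^{k-1})+o(n^{k-1}),$$
uniformly in $x$.

Combine this with (12), let $n\to\infty$, and then let $\varepsilon\to0$. We obtain $k^2\beta_k\le2k\beta_{k-1}$.

*Step 4. The case $\beta_1=2$.* Use the set from Step 1 with $k=1$, so that $N=(2+o(1))n$. The off-diagonal entries of $G$ are $0$ or $-1$. If $G(x,y)=-1$, then $|\bar x+\bar y|=o(1)$, so each $x$ has at most one such partner.

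Suppose there are $p$ partnered pairs. Then $G$ has rank $N-p\le n+1$, so $p\ge n-o(n)$. The $2p$ paired points have squared distance 4 within pairs and 2 between different pairs. They are therefore congruent to $\{\pm e_1,\dots,\pm e_p\}$, with the $e_i$ orthonormal. Their differences generate a copy of $D_p$ in $L_n$. ∎

### 4.3. The exact maximum

A unit vector in an integral lattice generates an orthogonal direct summand. So every integral lattice of rank $n$ has the form $\mathbb Z^{n-r}\oplus B$, where $B$ is integral of rank $r$ and $N_1(B)=0$.

**Lemma 8.** *Let $L$ be integral of rank $n$ and contain a copy of $D_p$, with $p>4k$. Then the vectors of $L$ of norm at most $k$ lie in an integral lattice $L'\cong\mathbb Z^{n-r}\oplus B$ of rank $n$, with $r\le n-p$ and $N_1(B)=0$.*

*Proof.* Choose orthonormal $e_1,\dots,e_p$ with all $e_i\pm e_j\in L$. For $y\in L$, the numbers $y\cdot e_i$ lie either all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. In the second case $|y|^2\ge p/4>k$.

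The vectors of the first kind form a sublattice $L_0$ of index at most 2. The lattice $L'=L_0+\sum_i\mathbb Ze_i$ is integral and has the required properties. ∎

*Proof of Theorem B.* If $k$ is even, $n>4k$ and $L\supseteq D_n$, Lemma 8 shows that the norm-$k$ shell of $L$ is that of $\mathbb Z^n$. So the lattices listed in the theorem attain equality.

Suppose that for infinitely many $n$ there is an integral lattice $L_n$ of rank $n$, not on the list, with $N_k(L_n)\ge N_k(\mathbb Z^n)$. Since $N_k(\mathbb Z^n)\ge2^k\binom nk$, we have $\beta_k\ge2^k/k!$. Proposition 7 gives $\beta_k\le2^{k-1}\beta_1/k!$ and $\beta_1\le2$. Hence $\beta_1=2$.

Along a subsequence, Proposition 7 and Lemma 8 place the norm-$k$ shell of $L_n$ inside $L'\cong\mathbb Z^{n-r}\oplus B$, with $r=o(n)$ and $N_1(B)=0$. By (9), $N_i(B)\le(C_1r)^i$. Therefore
$$N_k(L')=N_k(\mathbb Z^{n-r})+\sum_{i=2}^kN_i(B)N_{k-i}(\mathbb Z^{n-r})\le N_k(\mathbb Z^{n-r})+O(r^2n^{k-2}).$$
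On the other hand,
$$N_k(\mathbb Z^n)\ge N_k(\mathbb Z^{n-r})+2r\binom{n-r}{k-1}.$$
Since $r=o(n)$ and $N_k(L')\ge N_k(\mathbb Z^n)$, these inequalities force $r=0$ for large $n$.

Thus $L_n$ contains the whole norm-$k$ shell of $L'\cong\mathbb Z^n$. For $n>k$, the differences of vectors in this shell include all $e_i\pm e_j$. So the shell generates $D_n$ when $k$ is even and $\mathbb Z^n$ when $k$ is odd. An integral lattice of rank $n$ that contains $\mathbb Z^n$ equals it. Hence $L_n$ is on the list, a contradiction. ∎

## 5. Proof of Theorem C

Write $L=\mathbb Z^{n-r}\oplus B$, with $r\ge1$ and $N_1(B)=0$. It suffices to prove $\Theta_B(q)<\theta(q)^r$. Put $x=rq$ and $c=1/(2C_1^2)$.

If $x\le c$, then (9) gives
$$\Theta_B(q)\le1+\sum_{k\ge2}(C_1x)^k\le1+2C_1^2x^2<1+2x\le\theta(q)^r.$$
This proves part 1.

For part 2 it remains to treat $c<x\le A$. For large $n$ we have $2q\le1/(2C_1)$, so (10) gives $\Theta_B(2q)\le e^{4C_1A}$. Choose $K=K(A)$ with $2^{-K}e^{4C_1A}\le c$. Then
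$$\sum_{k>K}N_k(B)q^k\le2^{-K}\Theta_B(2q)\le c.$$
Moreover $r>c/q\ge cn/A$. So for large $n$, Theorem B gives $N_k(B)\le N_k(\mathbb Z^r)$ for $2\le k\le K$. Since $B$ has no unit vectors and $\mathbb Z^r$ has $2r$,
$$\Theta_B(q)\le\theta(q)^r-2x+c<\theta(q)^r.\qquad∎$$
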